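# String-Breaking Times in U(1) Lattice Gauge Theory: The Exact Schwinger Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly coupled flux string breaks by tunneling, on time scales far beyond the reach of real-time simulations. We determine the exponent of this time scale in the (1+1)d U(1) lattice gauge theory with staggered fermions and an untruncated, dynamical gauge field. The results hold for every fixed mass and hopping as the string tension $f=g^2/2$ tends to zero. For a string of any length $L$, we prove that the decay probability after a time $\tau$ is at most $(1+fL)^2\tau^2e^{-(2\mathcal A-o(1))/f}$. The action $\mathcal A$ is explicit, and for small lattice spacing it gives Schwinger's exponent. We then prove that $\mathcal A$ cannot be improved: at the critical length the spectral gap is $e^{-(\mathcal A+o(1))/f}$, and the electric field drops by a finite amount at time $e^{(\mathcal A+o(1))/f}$. Earlier rigorous lifetime bounds were one-sided and left the constant in the exponent undetermined.

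## I. Introduction

In a confining gauge theory, the flux between two charges stores an energy proportional to their distance. Once this energy exceeds the mass of a pair, the string can break. Energy balance fixes the length at which this becomes possible, but it does not say how long it takes.

Pichler *et al.* [1] studied this question with tensor networks, in a spin-1 truncation of the Schwinger model. They followed strings for about ten hopping times, extracted time scales for mass production, and mapped where breaking is observed within that window. Such simulations cannot resolve breaking by tunneling, which is the relevant process when the tension is small compared with the mass.

Semiclassical theory predicts a tunneling exponent [2–4]. For Ising chains, a lattice version follows from truncating to two particles [5] or from neglecting interactions between bubbles [6]. The level crossing between unbroken and broken strings has been analyzed in the Schwinger model [7]. In Ising chains, the gap at this crossing has been fitted numerically to an exponential in the length [8].

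Rigorous results are more limited. Prethermalization estimates give lifetimes exponential in a large mass [9]. General metastability theorems [10–12] give lower bounds on false-vacuum lifetimes. The strongest have the form $\exp(c/\epsilon^d)$ for Ising-like models with energy-density difference $\epsilon$ in $d$ dimensions [11]. They capture the semiclassical power of $\epsilon$, but they do not identify $c$ or show that decay occurs.

Here we prove matching upper and lower bounds for the interacting gauge theory, with no expansion in the hopping and no truncation of the particle number. To our knowledge, this is the first proof of the value of the Schwinger exponent with a dynamical gauge field. The stability proof combines a coupled-cluster ansatz in the style of Kirkwood and Thomas [13] with Agmon weights [14]. The converse uses correlation inequalities [15] and Feynman's variational bound [16].

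Section II introduces the model and our tools. Section III states the results, which are proved in Secs. IV and V. Section VI discusses their scope, and two appendices contain the free-fermion estimates.

## II. Model and Methods

### A. Model Hamiltonian

Take sites $x=0,\dots,L-1$, with $L$ even, between two static unit charges. Let $c_x$ be staggered fermions, $n_x=c_x^\dagger c_x$, $\sigma_x=(-1)^x$ and $q_x=n_x-(1-\sigma_x)/2$. We work in the neutral sector. Gauss' law fixes the field on the link $(x,x+1)$:
$$E_x=1-\Phi_x,\qquad \Phi_x=\sum_{y\le x}q_y .$$
The U(1) link phases can be gauged away. Up to a constant, the Kogut–Susskind Hamiltonian is then
$$H=H_0+f\sum_{x=0}^{L-2}(\Phi_x^2-2\Phi_x),\qquad H_0=-t\sum_x(c_x^\dagger c_{x+1}+{\rm h.c.})+m\sum_x\sigma_xn_x, \tag{1}$$
with $f=g^2/2$. The ground state $\Omega$ of $H_0$ is the Dirac vacuum threaded by one unit of flux, that is, an unbroken string.

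We fix $m,t>0$. Constants $C,c>0$ may depend on $m$, $t$ and an accuracy parameter $\delta$, but never on $f$ or $L$.

### B. String breaking as tunneling

A pair at separation $r$ saves the field energy $fr$, so the critical length is $L_c\simeq 2m/f$. At imaginary momentum $ik$, a fermion has energy $\varepsilon(k)=(m^2-4t^2\sinh^2k)^{1/2}$. The inverse function is
$$\kappa(v)=\operatorname{arsinh}\frac{\sqrt{m^2-v^2}}{2t}.$$
Energy conservation suggests that the pair amplitude decays in $r$ at the rate $\kappa(fr/2)$. The total amplitude would then be $e^{-\mathcal A/f}$, with
$$\mathcal A=\int_{-m}^{m}\kappa(v)\,dv=2\sqrt{m^2+4t^2}\,(\mathbf K-\mathbf E). \tag{2}$$
Here $\mathbf K,\mathbf E$ are the complete elliptic integrals of modulus $m/\sqrt{m^2+4t^2}$, and the second form follows by integrating by parts. This picture only motivates Eq. (2) and is not used in the proofs.

### C. Quasi-particles

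Let $A$ be the adjacency matrix of the chain, $h=m\sigma-tA$ and $\omega=(m^2+t^2A^2)^{1/2}$. The Foldy–Wouthuysen matrix
$$U=\frac{\omega+\sigma h}{\sqrt{2\omega(\omega+m)}}$$
is orthogonal and satisfies $UhU^T=\sigma\omega$. Put $d_x=(Uc)_x$ on even sites and $d_x=(Uc)_x^\dagger$ on odd sites. Then $d_x\Omega=0$, and $H_0$ equals $H_{\rm kin}=\sum\omega_{uv}d_u^\dagger d_v$ plus a constant. Define
$$\mathcal N=\sum_yd_y^\dagger d_y,\qquad N_x=\sum_{y\le x}\sigma_yd_y^\dagger d_y .$$
Then $H_{\rm kin}\ge m\mathcal N$ and $|N_x|\le\mathcal N/2$.

For a monomial in $d,d^\dagger$ with list of sites $Z$, let $|Z|_x=\sum_{z\in Z}|z-x|$. An even, normal-ordered polynomial of degree at most four is *localized at $x$* if its coefficients obey $\sum_Z|a_Z|e^{k|Z|_x}\le C_k$ for every $k<\kappa(0)$. The following lemma is proved in Appendix A.

**Lemma 1.** *On any interval with an even number of sites:*

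*(a) There are numbers $\nu_j=\nu_{-j}\ge0$ and a 1-Lipschitz map $\pi:\mathbb Z\to\mathbb Z$ fixing every site of the interval, such that for $0\le k<\kappa(0)$ and every function $w\ge0$,*
$$\nu_0-\sum_{j\ne0}\nu_j\cosh kj=\varepsilon(k),\qquad \sum_v|\omega_{uv}|e^{k|u-v|}\le C_k, \tag{3}$$
$$\omega_{uu}w(u)-\sum_{v\ne u}|\omega_{uv}|w(v)\ge\nu_0w(u)-\sum_{j\ne0}\nu_jw(\pi(u+j)). \tag{4}$$

*(b) $\Phi_x=N_x+D_x$, where $D_x$ is quadratic, conserves charge and is localized at $x$. For every interval $I$, $|\sum_{x\in I}\langle D_x\rangle_\Omega|\le C$.*

*(c) If each $O_x$ is localized at $x$, then for all numbers $\alpha_x$ and unit vectors $\varphi$,*
$$\Big\|\sum_x\alpha_x(O_x-\langle O_x\rangle_\Omega)\Omega\Big\|^2\le C\sum_x|\alpha_x|^2, \tag{5}$$
$$|\langle O_x\rangle_\varphi-\langle O_x\rangle_\Omega|\le C\sum_ye^{-c|x-y|}\|d_y\varphi\|. \tag{6}$$

### D. Heights and monotonicity

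In the occupation basis, any Hamiltonian $H_0+\sum_xu_x(\Phi_x)$ has off-diagonal entries $0$ or $-t$. Its ground state $\varphi$ is therefore unique and positive. We write $\varphi^2$ for the corresponding probability measure. The imaginary-time kernel is a sum over paths with positive weights. We order configurations and paths pointwise in the *heights* $\Phi_x$.

**Lemma 2.** *The law of a path with given endpoints is positively associated, meaning that increasing functions are positively correlated. It is also stochastically increasing in the endpoints. Both properties persist if some heights are pinned, or if an endpoint is replaced by the ground state.*

*Proof.* Use a Trotter decomposition with step $\epsilon<1/t$ that alternates even and odd links. The admissible histories are defined by bounds on differences of two heights. They are therefore closed under pointwise minimum and maximum. The weight of a history is a product of single-height factors and factors $(\epsilon t)^{|\Phi_x(s+1)-\Phi_x(s)|}$. Hence it satisfies $w(\Phi\vee\Phi')w(\Phi\wedge\Phi')\ge w(\Phi)w(\Phi')$, also after pinning.

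By the FKG and Holley theorems [15], this condition implies positive association and monotonicity in the pinned values. Both pass to the limit $\epsilon\to0$, and to the limit in which an endpoint recedes to infinite time. ∎

## III. String Breaking

Our first result holds for strings of arbitrary length.

**Theorem 1 (stability).** *For every $\eta>0$ there are $f_0,C>0$ with the following property. For $f<f_0$ and every even $L$, there are a unit vector $\psi$ and a real number $\mathcal E$ such that:*

*(a) The state is an unbroken string: $|\sum_{x\in I}(\langle E_x\rangle_\psi-1)|\le C(1+f|I|)$ for every interval $I$.*

*(b) $\|(H-\mathcal E)\psi\|\le(1+fL)e^{-(\mathcal A-\eta)/f}$. Hence, for all $\tau$,*
$$1-|\langle\psi|e^{-iH\tau}|\psi\rangle|^2\le(1+fL)^2\tau^2e^{-2(\mathcal A-\eta)/f}. \tag{7}$$

*(c) If $fL$ stays bounded, then $\|\psi-\Omega\|=O(\sqrt f)$.*

Part (c) extends the stability to the quench from the explicit state $\Omega$, for any fixed multiple of the critical length.

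The second result shows that the exponent is exact. Let $\bar E=(L-1)^{-1}\sum_xE_x$. Let $\tau_\theta$ be the first time at which $\langle\bar E\rangle$ falls to $\theta$ in the quench from $\Omega$.

**Theorem 2 (breaking).** *For every large even $L$ there is a coupling $f=f_L$ with $|fL-2m|\le L^{-1/4}$ such that the following holds. The spectral gap $\Delta$ of $H$ and, for each fixed $\theta\in(\frac12,1)$, the time $\tau_\theta$ satisfy*
$$\lim_{L\to\infty}f\log\frac1\Delta=\lim_{L\to\infty}f\log\tau_\theta=\mathcal A. \tag{8}$$

### A. Schwinger mechanism

For lattice spacing $a$ and charge $e$, we have $t=1/2a$ and $f=e^2a/2$. For $m\ll t$, Eq. (2) gives
$$\frac{2\mathcal A}{f}\simeq\frac{\pi m^2}{e^2/2}.$$
This is Schwinger's exponent, with the force $e^2/2$ that includes the field of the created pair. For $m\gg t$, the gap decays at the rate $\mathcal A/2m\simeq\log(2m/t)-1$ per site. Equation (8) covers all ratios $m/t$.

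### B. Entanglement and infinite lattices

Let $\epsilon^2$ be the right side of Eq. (7). By Fannes' inequality, the entropy of any bipartition changes by $O(\epsilon L+\epsilon\log\frac1\epsilon)$. A string of length $e^{o(1/f)}$ prepared in $\psi$ therefore produces a vanishing amount of entanglement up to time $e^{(\mathcal A-2\eta)/f}$.

Infinite systems can be treated as in Ref. [12]. For bounded nearest-neighbor couplings and arbitrary on-site terms, removing bonds at distance $r$ changes the evolution of a bounded local observable by $O(e^{v\tau-r})$, with $v=O(t)$ [17]. Prepare $\psi$ on $L\simeq e^{(\mathcal A/2-\eta)/f}$ sites, with any state outside. Local observables at the center then stay constant up to $o(1)$ until time $L/4v$. We do not claim that this last exponent is optimal.

## IV. Stability of the String

This section proves Theorem 1.

### A. Cluster ansatz

A *cluster* is a nonempty set $X$ with equally many even and odd sites. Write $n=|X|$, and call $[\min X,\max X]$ its hull. Let $d_X^\dagger$ be the ordered product of creation operators, and $N_x(X)$ the eigenvalue of $N_x$ on $d_X^\dagger\Omega$. This eigenvalue vanishes outside the hull.

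Fix a small $\delta>0$ and put $R=(2m-4\delta)/f$. We look for
$$\psi\propto e^T\Omega,\qquad T=\sum_{\operatorname{diam}X\le R}T_Xd_X^\dagger .$$
All $d_X^\dagger$ commute, and we identify such sums with the vectors they create from $\Omega$.

By Lemma 1(b), up to a constant,
$$H=K+f\sum_x(2D_xN_x+G_x),\qquad K=H_{\rm kin}+f\sum_x(N_x^2-2N_x), \tag{9}$$
where $G_x=[N_x,D_x]+D_x^2-2D_x$ is localized at $x$. On a cluster, the potential in $K$ equals $V(X)-f\operatorname{diam}X$, where
$$V(X)=f\sum_{\min X\le x<\max X}(N_x(X)-1)^2 .$$

Conjugation by $e^T$ fixes $d_y^\dagger$. It maps $d_y$ to $d_y+[d_y,T]$, and $N_x$ to $N_x+T^{(x)}$, where $T^{(x)}=\sum_XN_x(X)T_Xd_X^\dagger$. Therefore
$$e^{-T}He^T\Omega=\mathcal E\Omega+S+(K+B)T+M(T), \tag{10}$$
with the following terms:

- $\mathcal E$ collects all multiples of $\Omega$.
- $S=f\sum_x(G_x-\langle G_x\rangle_\Omega)\Omega$ is the source.
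- $BT=2f\sum_xD_x^+T^{(x)}$, where $D_x^+$ is the pair-creating part of $D_x$.
- $M(T)$ contains everything else. It is a polynomial of degree at most four with $M(0)=0$.

We will cancel all components of Eq. (10) on clusters of diameter at most $R$.

### B. Weights

Let $W$ be the odd function with
$$W'(r)=\kappa\big(\min\{f|r|/2+\delta,\;m-\delta\}\big),$$
and put $J=\cosh W$. The slope $W'$ lies between $k_-=\kappa(m-\delta)>0$ and $k_+=\kappa(\delta)<\kappa(0)$, and it is $Cf$-Lipschitz. On $[0,\infty)$, $W$ is concave and hence subadditive. Moreover,
$$fW(R)=2\int_\delta^{m-\delta}\kappa(v)\,dv\longrightarrow\mathcal A\qquad(\delta\to0). \tag{11}$$

For $y\in\mathbb R$, define
$$p(X)=\sum_{u,v\in X}J(u-v),\qquad w_y(X)=\zeta^{\min(n,n_0)}\,p(X)\,\frac1n\sum_{z\in X}e^{-f|z-y|}.$$
The constant $\zeta\in(0,1)$ and the even integer $n_0$ are chosen below. Our two norms are
$$\|T\|_0=\sup_y\sum_X|T_X|w_y(X),\qquad \|T\|_1=\sup_y\sum_X|T_X|\Big(\frac{\delta n}2+V(X)\Big)w_y(X).$$

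We need a bound for joining clusters. Suppose that $X_1,\dots,X_l$, with $l\le4$, each have a point $z_i\in Z\cup\{x\}$ in their hull. For $u\in X_i$ and $v\in X_j$, subadditivity gives
$$J(u-v)\le4e^{k_+|Z|_x}J(u-z_i)J(v-z_j).$$
Also $\sum_{u\in X_i}J(u-z_i)\le2p(X_i)$, as one sees by replacing $z_i$ with the two ends of the hull. Treating the points of $Z$ as additional singletons, we obtain
$$p(X')\le Ce^{k_+|Z|_x}\prod_ip(X_i)\quad\text{for all }X'\subset Z\cup\bigcup_iX_i. \tag{12}$$
If the $X_i$ have diameter at most $R$, the last factor in $w_y(X')$ is at most $Ce^{f|Z|_x}$ times that in $w_y(X_1)$, because $fR\le2m$. For small $f$, localization absorbs both exponentials and leaves a factor $e^{-c|Z|_x}$.

### C. The linear problem

Let $\Pi_R$ project onto clusters of diameter at most $R$. We claim that, for small $f$,
$$\|\Pi_R(K+B)T\|_0\ge\tfrac12\|T\|_1. \tag{13}$$

From the properties of $W'$,
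$$\big|e^{\pm(W(r+j)-W(r))}-e^{\pm W'(r)j}\big|\le Cfj^2e^{k_+|j|}.$$
With Eq. (3), this gives for $|r|\le R$
$$\nu_0J(r)-\sum_{j\ne0}\nu_jJ(r+j)\ge\big(f|r|/2+\delta-Cf\big)J(r). \tag{14}$$
The ends of the chain do no harm: $J(\pi(u+j)-v)\le J(u+j-v)$, since $\pi$ is 1-Lipschitz and fixes $v$.

Apply Eq. (4) to each particle of $X$ and each term $J(u-v)$ of $p(X)$. Omitting Pauli-blocked jumps only improves the bound. For $u\ne v$, these two particles together contribute the rate $f|u-v|+2\delta-Cf$, and every other particle contributes $m$. Now add $-f\operatorname{diam}X\ge-(2m-4\delta)$. The resulting rate is at least:

- $2\delta-Cf$ if $n=2$ and $u\neq v$, since then $|u-v|=\operatorname{diam}X$;
- $(n-4)m+6\delta-Cf$ if $n\ge4$ and $u\neq v$;
- $(n-2)m+4\delta$ if $u=v$.

A jump by $j$ changes the last factor of $w_y$ by at most $e^{f|j|}$, which costs a further $Cfn$. Hence
$$K_{XX}w_y(X)-\sum_{X'\ne X}|K_{X'X}|w_y(X')\ge\big(\delta n/2+V(X)\big)w_y(X). \tag{15}$$

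For $B$, Cauchy–Schwarz gives $f\sum_x|N_x(X)|\le C(1+V)^{1/2}$. By Eq. (12),
$$\sum_{X'}|B_{X'X}|w_y(X')\le C_1\,\zeta^{\min(n+2,n_0)-\min(n,n_0)}(1+V)^{1/2}w_y(X),$$
with $C_1$ independent of $\zeta$ and $n_0$. For $n\ge n_0\ge2(1+C_1^2)/\delta$, this is at most half the right side of Eq. (15). For $n<n_0$, the same holds once $\zeta$ is small. Multiplying by $|T_X|$ and summing proves Eq. (13). In particular, $\Pi_R(K+B)$ is invertible on the range of $\Pi_R$.

### D. The remaining terms

Expand $M(T)$ into monomials and clusters. Each annihilation operator must remove a site from some cluster. There are four kinds of terms.

*(i) The constant part of $D_x$ in $D_xN_x$.* It multiplies $T_X$ by $2f\sum_{u\in X}\sigma_u\sum_{x\ge u}\langle D_x\rangle_\Omega$. By Lemma 1(b), its norm is at most $Cf\|T\|_1$.

*(ii) Terms of $D_xN_x$ with annihilators, all acting on the cluster that carries $N_x(X)$.* By Eq. (12), the weight of $X$ is multiplied by at most
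$$Cf\sum_x|N_x(X)|\sum_{u\in X}e^{-c|x-u|}\le Cf\Big(n\sum_xN_x(X)^2\Big)^{1/2}\le C\sqrt f\,(n+V).$$
The norm is at most $C\sqrt f\,\|T\|_1$.

*(iii) Terms in which an annihilator acts on a cluster $X_1$ that carries no factor $N_x$.* Fix $x$ and $Z$. Each other cluster has a prescribed point in its hull, so the sum of $|T_X|\,n\,p(X)$ over it is at most $C\|T\|_1$. The sum over $x$ and $Z$, with one point of $Z$ in $X_1$, then costs $C|X_1|$. By Eq. (12), a term with $l$ clusters has norm at most $Cf\|T\|_1^l$.

*(iv) The term $f\sum_x(T^{(x)})^2$.* If the hulls of $X$ and $Y$ share $s$ links, the coefficient is at most $fs|X||Y|$. For $u\in X$ and $v\in Y$ with $u\le v$,
$$(v-u)+s\le(\max X-u)+(v-\min Y).$$
Hence $J(u-v)\le4e^{-k_-s}J(\max X-u)J(v-\min Y)$, and similarly for $u>v$. Also $s\le C\min\{p(X),p(Y)\}$. Together these give $s\,p(X\cup Y)\le Cp(X)p(Y)$, so the norm is at most $Cf\|T\|_1^2$.

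All four estimates are multilinear. On any fixed ball of $\|\cdot\|_1$, the map $M$ is therefore $O(\sqrt f)$-Lipschitz into $\|\cdot\|_0$. The source satisfies $\|S\|_0\le C\sup_yf\sum_xe^{-f|x-y|}\le C$. By Eq. (13) and the contraction principle, for small $f$ there is a real solution of
$$\Pi_R\big[S+(K+B)T+M(T)\big]=0,\qquad\|T\|_1\le C. \tag{16}$$

### E. Lifetime and electric field

Let $\varrho=S+(K+B)T+M(T)$. It contains only clusters of diameter greater than $R$. The estimates above did not restrict the diameter of the output, so with Eq. (3) they give $\|\varrho\|_0\le C$. Summing over a grid of points $y$ with spacing $1/f$ yields
$$\sum_X|\varrho_X|\le C(1+fL)e^{-W(R)}.$$
As an operator, $\varrho$ commutes with $T$, so Eq. (10) reads $(H-\mathcal E)\psi=\varrho\psi$. Since $\|d_X^\dagger\|=1$, Eq. (11) proves part (b) for small $\delta$.

For part (a), note that $N_x\psi=T^{(x)}\psi$ and $d_y\psi=[d_y,T]\psi$. We have $\operatorname{diam}X\le Cp(X)$. Hence the sums of $\|N_x\psi\|$ and $\|d_x\psi\|$ over any $1/f$ consecutive sites are at most $C\|T\|_1$. Lemma 1(b) and Eq. (6) give the claim.

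For part (c), let $fL$ be bounded, so that $\sum_X|T_X|\le C$. In the Hilbert norm, Eq. (5) gives $\|S\|\le C\sqrt f$ and $\|Bd_X^\dagger\Omega\|\le C\sqrt f(1+V)^{1/2}$. Also $\|M(T)\|\le C\sqrt f$. Since $K\ge4\delta$ on the range of $\Pi_R$, Eq. (16) implies $\|T\Omega\|\le C\sqrt f$. Finally,
$$\|e^T\Omega-\Omega\|\le e^{\sum_X|T_X|}\|T\Omega\|\le C\sqrt f .\qquad∎$$

## V. Breaking at the Critical Length

This section proves Theorem 2. Throughout, $|fL-2m|\le L^{-1/4}$, and $o(1)$ refers to $L\to\infty$. We write $e(\cdot)$ for a ground-state energy and $\Psi_0$ for the ground state of $H$. The next lemma is proved in Appendix A.

**Lemma 3.** *Let $\tilde H=H_0+f\sum_x(\lambda\Phi_x^2+\alpha\Phi_x)$, with $\lambda\in\{0,1\}$ and $|\alpha|\le2$, on an interval of even length at most $3m/f$. Then*
$$\tilde H-\langle\tilde H\rangle_\Omega=H_{\rm kin}+f\sum_x(\lambda N_x^2+\alpha N_x)+Y,$$
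$$\pm Y\le C\sqrt f\Big(1+\mathcal N+\lambda f\sum_xN_x(N_x-1)\Big).$$

### A. The avoided crossing

We use two forms of one lower bound on $K$:
$$K\ge m\mathcal N-f\sum_xN_x+f\sum_xN_x(N_x-1)=m\mathcal N-f(L-1)+f\sum_x(N_x-1)^2. \tag{17}$$

At $fL=2m-L^{-1/4}$, the first form and Lemma 3 give $H-\langle H\rangle_\Omega\ge\frac14L^{-1/4}\mathcal N-C\sqrt f$. Thus $\langle\Omega|\Psi_0\rangle\to1$.

At $fL=2m+L^{-1/4}$, take a trial state with one particle within $\sqrt L$ of the left end and one hole within $\sqrt L$ of the right end. Give each a sine envelope with alternating signs on its sublattice. Since $\omega\le m+t^2A^2/2m$, its energy is at most $\langle H\rangle_\Omega-L^{-1/4}+C\sqrt f$. On the other hand, Eq. (5) gives
$$|e(H)-\langle H\rangle_\Omega|\,\langle\Omega|\Psi_0\rangle\le\|S\|\le C\sqrt f. \tag{18}$$
Thus $\langle\Omega|\Psi_0\rangle\to0$ at this coupling.

By continuity, there is an intermediate coupling $f_L$ with $\langle\Omega|\Psi_0\rangle^2=\frac12$. We fix it from now on. By Eq. (18), $e(H)=\langle H\rangle_\Omega-o(1)$.

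Let $\Pi^\perp=1-|\Omega\rangle\langle\Omega|$. The second form of Eq. (17), Lemma 3 and $N(N-1)\le2(N-1)^2$ give
$$H-\langle H\rangle_\Omega\ge c\,\Pi^\perp\Big[\mathcal N-2+f\sum_x(N_x-1)^2\Big]-o(1).$$
Suppose $\langle H\rangle_\varphi\le\langle H\rangle_\Omega$, and let bars denote averages over links. Then $\langle\mathcal N\rangle_\varphi\le3$ and $\|(\bar N-\Pi^\perp)\varphi\|=o(1)$. The proof of Eq. (6), applied to the products $D_xD_{x'}$, gives $\|\bar D\varphi\|^2\le\|\bar D\Omega\|^2+C/\sqrt L$. This is $o(1)$ by Lemma 1. Therefore
$$\|(\bar E-|\Omega\rangle\langle\Omega|)\varphi\|=o(1). \tag{19}$$

In the quench from $\Omega$, the mean field thus equals the survival probability up to $o(1)$, uniformly in time. By Theorem 1(b) and (c), $\tau_\theta\ge e^{(\mathcal A-o(1))/f}$.

Conversely, up to a phase the survival amplitude is $\frac12+\int e^{-i\lambda\tau}d\mu(\lambda)$, where $\mu$ has mass $\frac12$ and is supported on $[\Delta,\infty)$. The average of its squared modulus over $[0,\tau]$ is at most $\frac12+1/(2\Delta\tau)$. Hence $\tau_\theta\le C_\theta/\Delta$.

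These two bounds reduce Theorem 2 to
$$\Delta\ge e^{-(\mathcal A+o(1))/f}. \tag{20}$$

We record one more consequence of Eq. (19). Put $\chi=\Psi_0-\Omega/\sqrt2$. Then $\|\bar E\chi\|=o(1)$ and $\|(1-\bar E)\Omega\|=o(1)$, so $\|1_{\{\bar E>1/2\}}\Psi_0-\Omega/\sqrt2\|=o(1)$. For any positive unit vector $a$ with $\|a-\Omega\|=o(1)$, it follows that
$$a^2(\Psi_0\ge a/2)=1-o(1). \tag{21}$$

### B. Comparison Hamiltonians

Call a configuration *pinned* if $\Phi_0=\Phi_{L-2}=1$, so that both static charges are screened by their neighboring sites. This is an increasing event. Fix a small $\delta\in(0,\frac14)$ and introduce four Hamiltonians:

| Hamiltonian | Ground state |
|---|---|
| $H_-=H_0-(1-\delta)f\sum_x\Phi_x$ | $a$ |
| $H_+$, the compression of $H_-$ to pinned configurations | $b$ |
| $H'=H+\delta f\sum_x\Phi_x$ | $a'$ |
| $H^{\rm p}$, the compression of $H$ to pinned configurations | $b'$ |

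The pinned models are chains on the sites $1,\dots,L-2$, with heights $\Phi_x-1$. For them, quasi-particle operators refer to this shorter chain, and $\Omega_+$ denotes its free vacuum. We put $\Omega_-=\Omega$.

Apply Lemma 3, using $N(N-1)\ge0$ and $|N_x|\le\mathcal N/2$. Each of the four Hamiltonians exceeds its expectation in its own free vacuum by at least $c\mathcal N-C\sqrt f$. Each therefore has:

- a gap at least $c$;
- a ground energy within $o(1)$ of that expectation;
- a ground state within $o(1)$ of that vacuum, with $\langle\mathcal N\rangle=o(1)$.

The states $a$ and $b$ are Slater determinants. Appendix B shows that
$$Z_0:=\langle b|a\rangle\ge\exp\Big[-\frac{\mathcal A+o(1)}{(1-\delta)f}\Big]. \tag{22}$$

### C. From the gap to a transition amplitude

Let $\xi_s$ be the reversible Markov process with transition probabilities
$$\langle n|e^{-s(H-e(H))}|n'\rangle\,\Psi_0(n')/\Psi_0(n).$$
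By Lemma 2, its semigroup preserves increasing functions. Increasing functions span all functions, so one of them has a component in the eigenspace of $\Delta$. Evolving it, subtracting its mean and rescaling gives an increasing eigenfunction $F$ with eigenvalue $\Delta$. This is a standard argument for monotone chains [18].

Since $F$ has mean zero, it is positive at the maximal configuration and negative at the minimal one. From $\mathbb E_nF(\xi_s)=e^{-s\Delta}F(n)$ we get
$$s\Delta\ge\mathbb P_{\max}\big(F(\xi_s)\le0\big),\qquad s\Delta\ge\mathbb P_{\min}\big(F(\xi_s)\ge0\big). \tag{23}$$

All entries of $a'$ and $b'$ are at least $e^{-CL^2\log L}$. Indeed, the eigenvalue equation bounds the ratio of neighboring entries by $CL^2$, and any two configurations are at most $L^2$ hops apart. After a time $L^4$, these two gapped models have therefore relaxed from any configuration, up to an error $e^{-L^3}$.

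Suppose first that $\Omega^2(F\ge0)\ge\frac12$. The path weights of $H$ are those of $H'$ times the increasing function $\exp(\delta f\int\sum_x\Phi_x)$. By Lemma 2,
$$\mathbb P_{\min}\big(F(\xi_{L^4})\ge0\big)\ge a'^2(F\ge0)-o(1)\ge\tfrac14 .$$
Then $\Delta\ge1/(4L^4)$, which implies Eq. (20).

Otherwise, the decreasing set $\mathcal D=\{F\le0\}$ has $\Omega^2(\mathcal D)\ge\frac12$. Let $\beta=\Lambda/f$, where $\Lambda=\Lambda(\delta)$ is so large that $e^{-c\beta}\le e^{-3\mathcal A/f}$. Put
$$\varphi=e^{-\beta(H-e(H))}1_{\mathcal D}\Psi_0 .$$
Conditioning the path to stay pinned during $[0,L^4]$ can only lower the probability of ending in $\mathcal D$. Hence
$$(L^4+\beta)\Delta\ge\frac{\langle\max|e^{-L^4H^{\rm p}}|\varphi\rangle}{\langle\max|e^{-L^4H^{\rm p}}|\Psi_0\rangle}\ge\tfrac12\langle b'|\varphi\rangle-e^{-L^3}.$$
The gap of $H^{\rm p}$ gives $\langle b'|\varphi\rangle\ge\mathcal Z-e^{-c\beta}$, where
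$$\mathcal Z=\langle b|e^{-\beta(H^{\rm p}-e(H^{\rm p}))}e^{-\beta(H-e(H))}|1_{\mathcal D}\Psi_0\rangle. \tag{24}$$
It remains to bound $\mathcal Z$ from below.

### D. The interaction does not increase the action

Let $Q$ be the probability measure on paths over $[-\beta,\beta]$ defined by
$$Z_0=\langle b|e^{-\beta(H_+-e(H_+))}e^{-\beta(H_--e(H_-))}|a\rangle .$$
It is the stationary process of $H_-$, conditioned to be pinned at all positive times. Pinning it also at all negative times gives the stationary process of $H_+$. By Lemma 2, every one-time marginal of $Q$ therefore lies stochastically between $a^2$ and $b^2$.

Let $\mathcal D'=\mathcal D\cap\{\Psi_0\ge a/2\}$. By Eqs. (21) and (22),
$$Q(\xi_{-\beta}\in\mathcal D')=a^2(\mathcal D')+O(e^{-c\beta}/Z_0)\ge\tfrac14 .$$
Let $Q'$ be $Q$ conditioned on this event, so that $Q'\le4Q$.

The interacting and free Hamiltonians differ by the diagonal operator
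$$H-H_-=\mathcal W-\delta f\sum_x\Phi_x,\qquad\mathcal W=f\sum_x\Phi_x(\Phi_x-1).$$
Write $\langle\cdot\rangle_\mp$ for the expectation in $\Omega_\mp$, with the upper sign at negative times. By Secs. V A and V B, the interacting and free ground energies differ by $\langle H-H_-\rangle_\mp+o(1)$. Jensen's inequality gives
$$\mathcal Z\ge\frac{Z_0}8\exp\Big(-\mathbb E_{Q'}\int_{-\beta}^\beta\big[H-H_--\langle H-H_-\rangle_\mp+o(1)\big]ds\Big). \tag{25}$$

We split the integrand by block averaging, as in the theory of hydrodynamic limits [19]. Divide the links into blocks $I$ of between $\ell$ and $2\ell$ links, with $\ell$ fixed and block means $\bar\Phi_I$. Let $\gamma(y)=y(y-1)1_{\{y<0\}}$, which is nonnegative and decreasing. Then $\mathcal W\le\Gamma+\Gamma'$, where
$$\Gamma=f\sum_I\sum_{x\in I}(\Phi_x-\bar\Phi_I)^2,\qquad\Gamma'=f\sum_I|I|\big[\gamma(\bar\Phi_I)+\gamma(1-\bar\Phi_I)\big].$$

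*Block means.* Lemma 1 gives $\|\bar\Phi_I\Omega_-\|\le C/\sqrt\ell$ and $\|(\bar\Phi_I-1)\Omega_+\|\le C/\sqrt\ell$. In particular, $\langle\mathcal W\rangle_\mp\ge\langle\Gamma\rangle_\mp-C/\sqrt\ell$.

In a Slater determinant, the variance of the upper-band occupation $\mathcal N/2$ is at most its mean. Thus $\langle\mathcal N^2\rangle=o(1)$ in $a$ and $b$. Since $D_x$ is bounded, the two norm bounds also hold for $a$ and $b$, up to $o(1)$. Compare the first term of $\Gamma'$ with $a^2$ and the second with $b^2$. At every time,
$$\mathbb E_{Q'}\Gamma'\le4\,\mathbb E_Q\Gamma'\le C/\sqrt\ell+o(1).$$

*Local fluctuations.* The rest of the integrand is
$$\mathcal V_\mp=\Gamma-\langle\Gamma\rangle_\mp+\delta f\sum_x\big(\langle\Phi_x\rangle_\mp-\Phi_x\big).$$
Each block term of $\Gamma$ is quadratic in the occupation numbers of that block, so it is localized. By Eq. (6),
$$\Gamma-\langle\Gamma\rangle_\mp\le C_\ell\sqrt f\,(1+\mathcal N)\le o(1)\big(1+H_\mp-e(H_\mp)\big).$$
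Since $\Omega_\mp$ is the ground state of $H_\mp+(1-\delta)f\sum_x\Phi_x$, we also have
$$(1-\delta)f\sum_x\big(\langle\Phi_x\rangle_\mp-\Phi_x\big)\le H_\mp-e(H_\mp).$$
Together these give the operator inequality $\mathcal V_\mp-\epsilon_L\le2\delta\,(H_\mp-e(H_\mp))$, with $\epsilon_L\to0$.

By the Feynman–Kac formula, $Z_0\,\mathbb E_Q\exp[\int(\mathcal V_\mp-\epsilon_L)\,ds/2\delta]$ is then a matrix element of two contractions between unit vectors. It is therefore at most 1. A second use of Jensen's inequality gives
$$\mathbb E_{Q'}\int_{-\beta}^\beta\mathcal V_\mp\,ds\le2\delta\log(4/Z_0)+o(1/f).$$

Inserting these estimates into Eq. (25) and using Eq. (22),
$$f\log\frac1{\mathcal Z}\le\frac{1+2\delta}{1-\delta}\,\mathcal A+\frac{C\Lambda}{\sqrt\ell}+o(1).$$
For small $\delta$ and large $\ell$, $\mathcal Z$ dominates the errors $e^{-c\beta}$ and $e^{-L^3}$ of Sec. V C. Letting $L\to\infty$, then $\ell\to\infty$, then $\delta\to0$ proves Eq. (20), and with it Theorem 2. ∎

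## VI. Conclusions

At weak coupling, the action (2) controls string breaking in the interacting lattice Schwinger model. It bounds the decay probability of strings of every length. At the critical length, it gives the exact exponent of both the gap and the breaking time. Multi-pair processes and gauge-field fluctuations leave this exponent unchanged.

The scope of these results is as follows.

- They concern untruncated U(1) links and a dressed initial string, whereas Ref. [1] simulated spin-1 links and a bare string.
- The limit $g\to0$ is taken at fixed lattice spacing, and prefactors are not determined.
- The converse bound is proved at the avoided crossing, where it shows that the mean field falls to any level above one half.

The exact lifetime of much longer strings, including the infinite one, remains open. The converse argument relied only on positivity and on monotonicity of the heights, together with a free reference model. This suggests trying the same method on Ising chains in a longitudinal field.

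## Appendix A: Quasi-particle estimates

**Proof of Lemma 1.** Let $\pi$ fold $\mathbb Z$ by repeated reflection in the two sites adjacent to the interval. By the method of images, any function of $A$ has matrix elements $\sum_{j:\pi(u+j)=v}\pm\hat\phi_j$. Here $\hat\phi_j$ is its infinite-chain kernel, and the term $j=0$ has a plus sign.

(a) After shifting the momentum by a quarter period, the symbol of $\omega$ is $(m^2+2t^2-2t^2\cos2p)^{1/2}$. Its expansion in powers of $\cos2p$ has negative coefficients beyond the constant term. Its Fourier coefficients with $j\ne0$ are therefore nonpositive. The series converges at $p=ik$ for $k<\kappa(0)$. With $\nu_j=|\hat\omega_j|$, this and the image formula give Eqs. (3) and (4).

(b) The symbols entering $U$ are analytic for $|\operatorname{Im}p|<\kappa(0)$, so $|U_{yz}|\le C_ke^{-k|y-z|}$ for $k<\kappa(0)$. Let $\chi_x$ be the indicator of $\{y\le x\}$. Then $D_x$ is the quadratic form in $Uc$ with kernel
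$$U\chi_xU^T-\chi_x=[U,\chi_x]U^T .$$
The commutator only connects opposite sides of $x$. The kernel is thus bounded by $C_ke^{-k(|y-x|+|z-x|)}$ for all $k<\kappa(0)$, which proves localization.

With $\phi=\sum_{x\in I}\chi_x$,
$$\sum_{x\in I}\langle D_x\rangle_\Omega=\sum_{y\text{ odd}}\sum_zU_{yz}^2\big(\phi(z)-\phi(y)\big).$$
The function $\phi$ is 1-Lipschitz, and it is affine away from the ends of $I$. Apart from image terms, $U_{yz}^2$ is even in $z-y$. Each inner sum is therefore exponentially small in the distance from $y$ to the nearest end of $I$ or of the chain. The total is bounded.

(c) The vectors $(O_x-\langle O_x\rangle_\Omega)\Omega$ have overlaps $O(e^{-c|x-x'|})$, which gives Eq. (5). A nonconstant normal-ordered monomial begins with some $d_y^\dagger$ or ends with some $d_y$. Its expectation is then at most $\|d_y\varphi\|$ in modulus, which gives Eq. (6). ∎

**Proof of Lemma 3.** As in Eq. (9),
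$$Y=f\sum_x(O_x-\langle O_x\rangle_\Omega)+2\lambda f\sum_xD_xN_x,$$
with $O_x$ localized at $x$. By Eq. (6), the first sum has expectation at most $Cf(L\langle\mathcal N\rangle)^{1/2}$. By Lemma 1(b), the constant part of $D_x$ contributes at most $Cf\langle\mathcal N\rangle$.

Moving $N_x$ through a quadratic monomial shifts it by at most 2. The remaining terms are therefore bounded by
$$C\lambda f\sum_{x,y}e^{-c|x-y|}\|d_y\varphi\|\,\|(|N_x|+2)\varphi\|\le C\lambda\sqrt f\,\langle\mathcal N\rangle^{1/2}\Big\langle1+f\sum_xN_x^2\Big\rangle^{1/2}.$$
The claim follows from $N_x^2\le N_x(N_x-1)+\mathcal N/2$. ∎

## Appendix B: The free tunneling amplitude

We prove Eq. (22). Write a configuration as $(n_0,n,n_{L-1})$, where $n$ is its inner part. Define
$$a_\uparrow(n)=a(1,n,0),\qquad a_\downarrow(n)=a(0,n,1).$$
Regard $b$ as a function of $n$, so that $Z_0=\langle b|a_\uparrow\rangle$. Because $H_-$ is free, freezing the end sites in either of these two ways gives the same inner ground state $b$.

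Up to a constant, $b/a_\uparrow$ is the limiting probability that a long path ending at $(1,n,0)$ has always had its ends in that state. This event is increasing, so by Lemma 2 the ratio $a_\uparrow/b$ decreases with $n$. Likewise $a_\downarrow/b$ increases with $n$. Positive association of $b^2$ gives
$$\langle a_\uparrow|a_\downarrow\rangle\le\langle b|a_\uparrow\rangle\langle b|a_\downarrow\rangle\le Z_0 .$$

The left side equals $|\langle a|c_0^\dagger c_{L-1}|a\rangle|$, since the fermionic sign is the same for all $n$. This is $|P_{0,L-1}|$, where $P$ projects onto the negative spectrum of the one-body Hamiltonian of $H_-$,
$$h_\delta=h+(1-\delta)f\big(x-\tfrac{L-1}2\big).$$
Reflection followed by conjugation with $\sigma$ maps $h_\delta$ to $-h_\delta$. Its eigenvalues are thus $\pm\lambda_j$. Since $|h|\ge m$, they satisfy $\lambda_j\ge m\delta/2$ for large $L$.

The corner element of the resolvent of this tridiagonal matrix is $t^{L-1}/\det(h_\delta-z)$, the identity behind Thouless' formula [20]. Integrating along the imaginary axis,
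$$|P_{0,L-1}|=\frac1{2\pi}\int_{-\infty}^\infty\frac{t^{L-1}\,dy}{\prod_j(\lambda_j^2+y^2)}\ge\frac c{\sqrt L}\,\frac{t^L}{|\det h_\delta|}.$$
The inequality keeps only $|y|\le m\delta/\sqrt L$.

The potential varies by $O(1/L)$ per site. Comparing traces of powers shows that the spectral density of $h_\delta$ converges to that of $v\pm(m^2+4t^2\sin^2p)^{1/2}$, with $p$ uniform and $v$ uniform on $|v|\le(1-\delta)m$. The spectrum stays away from zero, so $L^{-1}\log|\det h_\delta|$ converges as well. Finally,
$$\frac1{4\pi}\int_0^{2\pi}\log(m^2-v^2+4t^2\sin^2p)\,dp=\log t+\kappa(v),$$
and therefore
$$\log\frac{|\det h_\delta|}{t^L}=\frac1{(1-\delta)f}\int_{|v|\le(1-\delta)m}\kappa(v)\,dv+o(L)\le\frac{\mathcal A+o(1)}{(1-\delta)f}.\qquad∎$$

## References

[1] T. Pichler, M. Dalmonte, E. Rico, P. Zoller, and S. Montangero, Phys. Rev. X **6**, 011023 (2016).

[2] J. Schwinger, Phys. Rev. **82**, 664 (1951).

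[3] S. Coleman, Ann. Phys. **101**, 239 (1976).

[4] M. B. Voloshin, Yad. Fiz. **42**, 1017 (1985).

[5] S. B. Rutkevich, Phys. Rev. B **60**, 14525 (1999).

[6] C. Johansen, A. Recati, I. Carusotto, and A. Biella, arXiv:2508.13780.

[7] B. Buyens, J. Haegeman, H. Verschelde, F. Verstraete, and K. Van Acoleyen, arXiv:1509.00246.

[8] F. M. Surace *et al.*, PRX Quantum **7**, 020331 (2026), arXiv:2411.10652.

[9] A. Lerose, F. M. Surace, P. P. Mazza, G. Perfetto, M. Collura, and A. Gambassi, arXiv:1911.07877.

[10] C. Yin and A. Lucas, Phys. Rev. Lett. **131**, 050402 (2023).

[11] C. Yin, F. M. Surace, and A. Lucas, arXiv:2408.05261.

[12] C. Yin and A. Lucas, arXiv:2603.13212.

[13] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).

[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[15] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); R. Holley, Commun. Math. Phys. **36**, 227 (1974).

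[16] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[17] B. Nachtergaele, H. Raz, B. Schlein, and R. Sims, Commun. Math. Phys. **286**, 1073 (2009).

[18] Ş. Nacu, Probab. Theory Relat. Fields **127**, 177 (2003).

[19] M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[20] D. J. Thouless, J. Phys. C **5**, 77 (1972).
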